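\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\T}{\mathcal{T}_g}
\newcommand{\M}{\mathcal{M}_g}
\newcommand{\QT}{\mathcal{Q}^1\mathcal{T}_g}
\newcommand{\QM}{\mathcal{Q}^1\mathcal{M}_g}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Lattice Points and Volumes in Teichm\"uller Space via Minsky's Inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athreya, Bufetov, Eskin and Mirzakhani determined the asymptotic number of mapping class group orbit points in a large Teichm\"uller ball, and the asymptotic volume of the ball. We give a short proof of both formulas. The count is obtained from mixing of the geodesic flow, unique ergodicity of almost every measured foliation, and Minsky's inequality between intersection number and extremal length. We use neither the Hodge norm nor a compactification of Teichm\"uller space.
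\end{abstract}

\section{Introduction.}

In negative curvature, both the growth of orbits and the growth of volume can be read off from the mixing of the geodesic flow. The model result is due to Margulis \cite{Mar}. (Throughout, $A\sim B$ stands for $\lim_{R\to\infty}A/B=1$.)

\begin{theorem}[Margulis]
Let $M$ be a closed negatively curved manifold whose geodesic flow has entropy $h$. For $x,y$ in the universal cover there is $c(x,y)>0$ such that
\[
|\pi_1(M)\cdot y\cap B_R(x)|\sim c(x,y)e^{hR},\qquad
\operatorname{vol}B_R(x)\sim e^{hR}\int_M c(x,y)\,dy .
\]
\end{theorem}

Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM} proved the analogue for Teichm\"uller space. Most of their work goes into finding a substitute for negative curvature. They estimate the Jacobian of polar coordinates using Forni's bounds on the Hodge norm, and they construct a modified Hodge norm to control the flow near differentials with multiple zeroes. The purpose of this paper is to show that Minsky's inequality is a sufficient substitute.

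\subsection{Teichm\"uller space and quadratic differentials.}

Fix $g\ge2$ and put $h=6g-6$. We write $\T$ for the Teichm\"uller space of a closed surface of genus $g$, $d$ for the Teichm\"uller distance, and $B_R(X)$ for the closed ball. Let $\Gamma$ be the mapping class group, divided by the hyperelliptic involution if $g=2$. It acts faithfully and properly discontinuously on $\T$, with quotient $\M$.

Let $\pi:\QT\to\T$ be the bundle of unit area holomorphic quadratic differentials, $S(X)=\pi^{-1}(X)$ its fiber, and $\QM=\QT/\Gamma$. We denote by $\mu$ the Masur--Veech measure, normalized as in \S\ref{sec:measure}, and put $\mm=\pi_*\mu$. The same letters denote the induced measures on $\QM$ and $\M$.

Let $\MF$ be the space of measured foliations (including $0$) and $\nu$ the Thurston measure on it. The \emph{Hubbard--Masur function} is
\[
\Lambda(X)=\nu\{\xi\in\MF:\Ext_\xi(X)\le1\},
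\]
where $\Ext$ is extremal length. This is one of the equivalent descriptions of $\Lambda$ in \cite[\S2.3]{ABEM}.

\subsection{Statement of results.}

For $X,Y\in\T$ let
\[
N_R(X,Y)=|\{\gamma\in\Gamma: d(X,\gamma Y)\le R\}|.
\]
This is $|\Gamma\cdot Y\cap B_R(X)|$, each point being counted with the order of its stabilizer. We prove the two main theorems of \cite{ABEM}.

\begin{theorem}[Lattice Point Asymptotics]\label{thm:count}
For all $X,Y\in\T$,
\[
N_R(X,Y)\sim\frac{\Lambda(X)\Lambda(Y)}{h\,\mm(\M)}\,e^{hR}.
\]
The function $\Lambda$ is bounded on $\T$.
\end{theorem}

\begin{theorem}[Volume Asymptotics]\label{thm:volume}
For all $X\in\T$,
\[
\mm(B_R(X))\sim\frac{\Lambda(X)\,e^{hR}}{h\,\mm(\M)}\int_{\M}\Lambda\,d\mm .
\]
\end{theorem}

The count in sectors comes with no extra work; see Theorem~\ref{thm:sectors}.

\head{Earlier work.}
Arana-Herrera \cite{AH1} refined the method of \cite{ABEM} to obtain a power saving error term. Gekhtman \cite{Ge} adapted Roblin's approach \cite{Ro} to convex cocompact subgroups of $\Gamma$, still using the Hodge norm. The work closest to ours is that of Gekhtman and Ma \cite{GeM}, who count orbit points for every non-elementary subgroup with finite Bowen--Margulis measure and dispense with the Hodge norm. They work in the Gardiner--Masur compactification, with optimal geodesics to its non-Busemann points and with Yang's theory of conformal densities \cite{Ya}. We treat only the full group and obtain no error term. In return we need none of this machinery, and we also obtain Theorem~\ref{thm:volume}.

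Several ideas below are borrowed. Counting by mixing is due to Margulis, and doing so in the coordinates given by the two ends of a geodesic follows Roblin. Proposition~\ref{prop:upper} is a version of Sullivan's shadow argument \cite{Su}. Using an upper bound by Thurston measure to discard null sets of foliations is familiar from curve counting \cite{Mir1}. Proposition~\ref{prop:limit} is in the spirit of Masur \cite{Ma2} and Miyachi \cite{Miy}, and a quantitative version for most mapping classes is the main theorem of \cite{AH2}.

The simplification comes from two observations. First, the equality case of Minsky's inequality gives a shadow estimate that is uniform in the light source, even in the thin part. This one estimate removes the bad directions and also supplies the domination needed for the volume. Second, for suitable test functions the contribution of each mapping class to the mixing integral is given by an exact formula, (\ref{eq:exact}), whose limit follows from bounded convergence. We never have to compare two geodesics.

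\subsection{Organization of the paper.}

In \S\ref{sec:outline} we list the classical results that we use, state Propositions~\ref{prop:upper} and~\ref{prop:limit}, and deduce the lattice point asymptotics from them. The two propositions are proved in \S\ref{sec:estimates}. In \S\ref{sec:volume} we show that $\Lambda$ is bounded and prove Theorem~\ref{thm:volume}.

\section{Outline of Proof.}\label{sec:outline}

\subsection{Notation and background.}

\head{Extremal length.}
The intersection number $i(\cdot,\cdot)$ on $\MF$ is continuous, symmetric, $\Gamma$-invariant and homogeneous in each variable \cite{FLP}. Put
\[
\|\xi\|_X=\sqrt{\Ext_\xi(X)},\qquad E_X=\{\xi\in\MF:\|\xi\|_X=1\}.
\]
The function $\|\cdot\|_X$ is continuous, homogeneous of degree one and positive away from $0$, so $E_X$ is compact. We have $\|\gamma\xi\|_{\gamma X}=\|\xi\|_X$ and \cite{Ke}
\begin{equation}\label{eq:qc}
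\|\xi\|_Y\le e^{d(X,Y)}\|\xi\|_X .
\end{equation}

\head{Pairs of foliations.}
A pair $(\xi,\eta)$ \emph{fills} if $i(\xi,\zeta)+i(\eta,\zeta)>0$ for every $\zeta\ne0$. By \cite{HM,GaM}, sending $q$ to its vertical and horizontal foliations $(q^+,q^-)$ is a homeomorphism from $\QT$ onto the set of filling pairs with intersection number $1$. We identify $q$ with this pair. Then $\|q^\pm\|_{\pi(q)}=1$, and for each $\xi\in E_X$ there is a unique $\xi^\perp\in E_X$ with $(\xi,\xi^\perp)\in S(X)$. The geodesic flow is
\[
g_t(q^+,q^-)=(e^tq^+,e^{-t}q^-).
\]
The paths $t\mapsto\pi(g_tq)$ are unit speed geodesics, and any two distinct points of $\T$ are joined by exactly one such segment.

\begin{theorem}[Minsky \cite{Min}; Gardiner--Masur {\cite[\S5]{GaM}}]\label{thm:minsky}
For all $X\in\T$ and $\xi,\eta\in\MF$,
\begin{equation}\label{eq:minsky}
i(\xi,\eta)\le\|\xi\|_X\|\eta\|_X .
\end{equation}
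For $\xi,\eta\in E_X$, equality holds if and only if $(\xi,\eta)\in S(X)$.
\end{theorem}

The ``only if'' part can be seen as follows. If equality holds, then $X$ minimizes $\log\|\xi\|_Z+\log\|\eta\|_Z$ over $Z\in\T$. By Gardiner's formula \cite{Ga}, the differentials of the two terms at $X$ are, up to a common factor, the elements $q,q'\in S(X)$ with vertical foliations $\xi$ and $\eta$. So $q'=-q$, and hence $\eta=q^-$.

We use the equality case only through the next lemma.

\begin{lemma}\label{lem:compact}
For each $X\in\T$ there is $c_X>1$ such that
\[
K_X=\{(\xi,\eta): i(\xi,\eta)=1,\ \|\xi\|_X\le c_X,\ \|\eta\|_X\le c_X\}
\]
is a compact subset of $\QT$.
\end{lemma}

\head{Proof.}
For any $c>1$ in place of $c_X$ this set is compact in $\MF\times\MF$. By Theorem~\ref{thm:minsky} these sets decrease to $S(X)$ as $c\downarrow1$. The non-filling pairs form a closed set, because $E_X$ is compact. That set misses $S(X)$, so it misses one of the compact sets.
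\qed

\subsection{The Masur--Veech measure.}\label{sec:measure}

The Thurston measure is a $\Gamma$-invariant Radon measure of full support, of Lebesgue class in train track charts, with $\nu(rA)=r^h\nu(A)$. For $A\subset E_X$ put $\nu_X(A)=\nu([0,1]\cdot A)$. Then $\nu_X$ has full support, no atoms, and total mass $\Lambda(X)$.

For any $X,Z\in\T$, the measure $\mu$ is given by
\begin{equation}\label{eq:mu}
\int H\,d\mu=\int_{E_X}\int_{E_Z}\int_\R
H\Big(e^u\beta,\frac{e^{-u}\alpha}{i(\alpha,\beta)}\Big)\,du\,
\frac{d\nu_Z(\beta)\,d\nu_X(\alpha)}{i(\alpha,\beta)^h},
\end{equation}
where only filling pairs contribute. Indeed, $d\nu=hr^{h-1}dr\,d\nu_X$ in polar coordinates. So the right side is $1/h$ times the measure obtained by coning off $\nu\times\nu$ to the locus $i=1$. In particular it does not depend on $X$ and $Z$, and it is the Masur--Veech measure (\cite{Ma1}, \cite[Lemma 4.3]{Mir2}). We take (\ref{eq:mu}) as our normalization.

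\head{Remark.}
In the notation of \cite{ABEM}, this normalization is $d\mu=dt\,d\mu_{\alpha^{uu}}\,d\mu_{\alpha^{ss}}$; compare \cite[\S2]{AH1}. If the weak unstable leaves are given the measure $\nu$ itself, as a literal reading of \cite[\S2.2]{ABEM} suggests, then $\mu$ is multiplied by $h$. In that case $h$ must be dropped from the denominators in Theorems~\ref{thm:count} and~\ref{thm:volume}. As a check, for the torus (\ref{eq:mu}) gives $\mm(\mathcal M_1)=\pi^2/24$, while $\Lambda=\pi/2$ and $h=2$. This yields the classical count $3e^{2R}$ for $PSL_2(\mathbb Z)$.

\medskip
We call $\xi\neq0$ \emph{uniquely ergodic} if $i(\xi,\zeta)=0$ forces $\zeta\in\R_{\ge0}\,\xi$. Minimal foliations which carry only one transverse measure up to scale have this property \cite{Re,Ma2}. Our only dynamical input is the following.

\begin{theorem}[Masur \cite{Ma1}, Veech \cite{V1,V2}]\label{thm:MV}
Almost every foliation, with respect to $\nu$, is uniquely ergodic. The measure $\mu(\QM)=\mm(\M)$ is finite and $g_t$ is mixing on $\QM$. Thus for continuous compactly supported $F,G$ on $\QT$,
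\begin{equation}\label{eq:mixing}
\lim_{t\to\infty}\sum_{\gamma\in\Gamma}\int F(q)\,G(\gamma^{-1}g_tq)\,d\mu(q)
=\frac1{\mm(\M)}\int F\,d\mu\int G\,d\mu .
\end{equation}
\end{theorem}

\subsection{The directions of a lattice point.}

Fix $X,Y\in\T$. For $\gamma\in\Gamma$ let $t_\gamma=d(X,\gamma Y)$, and take $q\in S(X)$ with $\pi(g_{t_\gamma}q)=\gamma Y$. (If $t_\gamma=0$, choose any $q\in S(X)$.) Put
\[
\xi_\gamma=q^+\in E_X,\qquad \eta_\gamma=\gamma^{-1}(e^{-t_\gamma}q^-)\in E_Y .
\]
Thus $\xi_\gamma$ is the direction of $\gamma Y$ seen from $X$, and $\eta_\gamma$ is the direction of $\gamma^{-1}X$ seen from $Y$. The only property of these foliations that we need is
\begin{equation}\label{eq:rel}
\|\xi_\gamma\|_{\gamma Y}=\|\gamma\eta_\gamma\|_X=i(\xi_\gamma,\gamma\eta_\gamma)=e^{-t_\gamma}.
\end{equation}
It is preserved when $(X,Y,\gamma,\xi_\gamma,\eta_\gamma)$ is replaced by $(Y,X,\gamma^{-1},\eta_\gamma,\xi_\gamma)$. So each statement below has a mirror image with the same proof.

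\begin{proposition}[Upper Bounds]\label{prop:upper}
For each $Y\in\T$ there is a constant $C(Y)$ such that the following hold for every $X\in\T$.
\begin{itemize}
\item[{\rm(a)}] $N_R(X,Y)\le C(Y)\Lambda(X)e^{hR}$ for all $R\ge0$.
\item[{\rm(b)}] For every compact $D\subset E_X$,
\[
\limsup_{R\to\infty}e^{-hR}\,|\{\gamma:t_\gamma\le R,\ \xi_\gamma\in D\}|\le C(Y)\,\nu_X(D).
\]
\end{itemize}
\end{proposition}

\begin{proposition}[Rank One Limits]\label{prop:limit}
Suppose that $t_{\gamma_n}\to\infty$, $\xi_{\gamma_n}\to\xi$ and $\eta_{\gamma_n}\to\eta$, where $\xi$ and $\eta$ are uniquely ergodic. Then for all $\alpha,\beta\in\MF$,
\[
e^{-t_{\gamma_n}}\gamma_n\beta\to i(\beta,\eta)\,\xi,\qquad
e^{-t_{\gamma_n}}\gamma_n^{-1}\alpha\to i(\alpha,\xi)\,\eta .
\]
\end{proposition}

Both propositions are proved in \S\ref{sec:estimates}.

\subsection{Mixing.}

Let $f_1$ and $f_2$ be nonnegative continuous functions on $E_X$ and $E_Y$. (For Theorem~\ref{thm:count} one can take both equal to $1$.) Put
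\[
f(\gamma)=f_1(\xi_\gamma)f_2(\eta_\gamma),\qquad
L=\frac1{\mm(\M)}\int f_1\,d\nu_X\int f_2\,d\nu_Y .
\]
Fix $\epsilon>0$ and a continuous $\phi\ge0$ on $\R$ with integral $1$ and support in $[-\epsilon/2,\epsilon/2]$. Let
\[
w(s)=\int_\R\phi(v)\phi(v-s)\,dv,\qquad W(s)=e^{-hs}w(s).
\]
Then $w$ is continuous, has integral $1$, and is supported in $[-\epsilon,\epsilon]$.

\begin{proposition}[Counting in Annuli]\label{prop:annuli}
We have
\[
\lim_{t\to\infty}e^{-ht}\sum_{\gamma\in\Gamma}f(\gamma)\,W(t_\gamma-t)=L .
\]
\end{proposition}

\head{Proof.}
\emph{Step 1: Test functions.} For $\xi,\alpha\in E_X$ let
\[
k_1(\xi,\alpha)=f_1(\xi)\,
\frac{(i(\xi,\alpha)-1/c_X)_+}{\int_{E_X}(i(\xi,\alpha')-1/c_X)_+\,d\nu_X(\alpha')},
\]
where $x_+=\max(x,0)$. The denominator is positive because $i(\xi,\xi^\perp)=1$. Define $k_2$ on $E_Y\times E_Y$ in the same way, using $f_2$ and $c_Y$. Both kernels are continuous and bounded, and
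\begin{equation}\label{eq:kernel}
\int k_1(\xi,\alpha)\,d\nu_X(\alpha)=f_1(\xi),\qquad
\int k_2(\eta,\beta)\,d\nu_Y(\beta)=f_2(\eta).
\end{equation}
Extend them to all pairs of nonzero foliations so that they are unchanged by scaling either argument. For $q\in\QT$ set
\[
F(q)=\frac{k_1(q^+,q^-)\,\phi(\log\|q^+\|_X)}{(\|q^+\|_X\|q^-\|_X)^h},\qquad
G(q)=\frac{k_2(q^-,q^+)\,\phi(-\log\|q^-\|_Y)}{(\|q^+\|_Y\|q^-\|_Y)^h}.
\]
If $F(q)\ne0$, then $\|q^+\|_X\|q^-\|_X<c_X$ and $u=\log\|q^+\|_X$ satisfies $|u|\le\epsilon$. Hence $g_{-u}q\in K_X$. So $F$ has compact support by Lemma~\ref{lem:compact}, and likewise so does $G$. Applying (\ref{eq:mu}) with both base points equal to $X$, or both equal to $Y$, and then (\ref{eq:kernel}), we find $\int F\,d\mu=\int f_1\,d\nu_X$ and $\int G\,d\mu=\int f_2\,d\nu_Y$. Therefore (\ref{eq:mixing}) reads
\begin{equation}\label{eq:sumI}
\lim_{t\to\infty}\sum_{\gamma}I_\gamma(t)=L,\qquad\text{where}\quad
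I_\gamma(t)=\int F(q)\,G(\gamma^{-1}g_tq)\,d\mu(q).
\end{equation}

\medskip\noindent
\emph{Step 2: An exact formula.} We compute $I_\gamma(t)$ from (\ref{eq:mu}) with $Z=\gamma Y$. For $\alpha\in E_X$ and $\beta\in E_Y$ write
\[
a=\|\gamma\beta\|_X,\quad b=\|\gamma^{-1}\alpha\|_Y,\quad j=i(\alpha,\gamma\beta),\quad
\tau_\gamma(\alpha,\beta)=\log\frac{ab}{j}.
\]
At the point $q=(e^u\gamma\beta,\,e^{-u}\alpha/j)$ we have
\begin{align*}
F(q)&=k_1(\gamma\beta,\alpha)\,(j/a)^h\,\phi(u+\log a),\\
G(\gamma^{-1}g_tq)&=k_2(\gamma^{-1}\alpha,\beta)\,(j/b)^h\,\phi(u+t+\log(j/b)).
\end{align*}
Together with the density $j^{-h}$ in (\ref{eq:mu}), the powers multiply to $e^{-h\tau_\gamma}$. The integral in $u$ of the two factors $\phi$ is $w(\tau_\gamma-t)$. Hence
\begin{equation}\label{eq:exact}
e^{ht}I_\gamma(t)=\iint k_1(\gamma\beta,\alpha)\,k_2(\gamma^{-1}\alpha,\beta)\,
W\big(\tau_\gamma(\alpha,\beta)-t\big)\,d\nu_X(\alpha)\,d\nu_Y(\beta).
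\end{equation}
The integrand is understood to be $0$ when $j=0$.

\medskip\noindent
\emph{Step 3: The error of one term.} For $t\ge0$ let
\[
\mathcal E_\gamma(t)=e^{ht}I_\gamma(t)-f(\gamma)W(t_\gamma-t).
\]
By (\ref{eq:exact}), $|\mathcal E_\gamma(t)|$ is bounded independently of $\gamma$ and $t$. If $I_\gamma(t)\ne0$, then a geodesic segment of length $t$ joins $\pi(\operatorname{supp}F)$ to $\gamma\,\pi(\operatorname{supp}G)$. So there is a constant $r$ such that $\mathcal E_\gamma(t)=0$ unless $|t_\gamma-t|\le r$. We claim that
\begin{equation}\label{eq:claim}
\left.
\begin{array}{c}
t_n\to\infty,\quad \xi_{\gamma_n}\to\xi,\quad \eta_{\gamma_n}\to\eta,\\
\xi\text{ and }\eta\text{ uniquely ergodic}
\end{array}\right\}
\ \Longrightarrow\ \mathcal E_{\gamma_n}(t_n)\to0 .
\end{equation}
It suffices to check this along subsequences on which $t_{\gamma_n}-t_n$ has a finite limit $s$. Let $\alpha\in E_X\setminus\{\xi\}$ and $\beta\in E_Y\setminus\{\eta\}$, so that $i(\alpha,\xi)$ and $i(\beta,\eta)$ are positive. By Proposition~\ref{prop:limit}, after division by $e^{t_{\gamma_n}}$ the numbers $a$, $b$, $j$ tend to
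\[
i(\beta,\eta),\qquad i(\alpha,\xi),\qquad i(\alpha,\xi)\,i(\beta,\eta)
\]
respectively. Thus $\tau_{\gamma_n}(\alpha,\beta)-t_{\gamma_n}\to0$. Also $\gamma_n\beta$ and $\gamma_n^{-1}\alpha$ converge projectively to $\xi$ and $\eta$. So the integrand in (\ref{eq:exact}) tends to $k_1(\xi,\alpha)k_2(\eta,\beta)W(s)$ almost everywhere. By bounded convergence and (\ref{eq:kernel}), the integral tends to $f_1(\xi)f_2(\eta)W(s)$. This proves (\ref{eq:claim}).

\medskip\noindent
\emph{Step 4: Summing the errors.} Let $\delta>0$. By Theorem~\ref{thm:MV} there are compact sets $D_1\subset E_X$ and $D_2\subset E_Y$ of uniquely ergodic foliations whose complements have measure less than $\delta$. There are then open sets $U_1\supset D_1$, $U_2\supset D_2$ and a number $T$ such that
\[
|\mathcal E_\gamma(t)|\le\delta\qquad\text{whenever }t\ge T,\ \xi_\gamma\in U_1,\ \eta_\gamma\in U_2 .
\]
Otherwise we could take $T=n$ and the $1/n$-neighborhoods of $D_1$ and $D_2$, and pass to a subsequence contradicting (\ref{eq:claim}).

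Only those $\gamma$ with $t_\gamma\le t+r$ contribute to $\sum_\gamma|\mathcal E_\gamma(t)|$. By Proposition~\ref{prop:upper}(a), those with $\xi_\gamma\in U_1$ and $\eta_\gamma\in U_2$ contribute $O(\delta e^{ht})$. For the others, $\xi_\gamma\in E_X\setminus U_1$ or $\eta_\gamma\in E_Y\setminus U_2$. These two sets are compact and have measure less than $\delta$. By Proposition~\ref{prop:upper}(b) and its mirror image, the number of such $\gamma$ is $O(\delta e^{ht})$ for large $t$, and each contributes $O(1)$. The implied constants do not depend on $\delta$. Hence $e^{-ht}\sum_\gamma|\mathcal E_\gamma(t)|\to0$, and the proposition follows from (\ref{eq:sumI}).
\qed

\subsection{Counting.}

\begin{theorem}[Counting in Sectors]\label{thm:sectors}
For $X,Y\in\T$ and nonnegative continuous functions $f_1$ on $E_X$ and $f_2$ on $E_Y$,
\[
\lim_{R\to\infty}e^{-hR}\sum_{t_\gamma\le R}f_1(\xi_\gamma)f_2(\eta_\gamma)
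=\frac1{h\,\mm(\M)}\int f_1\,d\nu_X\int f_2\,d\nu_Y .
\]
\end{theorem}

\head{Proof.}
Call the sum $N^f(R)$. The integral $\int_{-\infty}^RW(t_\gamma-t)\,dt$ is always at most $e^{h\epsilon}$. It vanishes if $t_\gamma>R+\epsilon$, and it is at least $e^{-h\epsilon}$ if $t_\gamma\le R-\epsilon$. Therefore
\[
e^{-h\epsilon}N^f(R-\epsilon)\le\int_{-\infty}^R\sum_\gamma f(\gamma)W(t_\gamma-t)\,dt\le e^{h\epsilon}N^f(R+\epsilon).
\]
The sum under the integral is continuous in $t$ and vanishes for $t<-\epsilon$. So by Proposition~\ref{prop:annuli} the middle term is $(L/h+o(1))e^{hR}$. Hence the upper and lower limits of $e^{-hR}N^f(R)$ lie between $e^{-2h\epsilon}L/h$ and $e^{2h\epsilon}L/h$. Let $\epsilon\to0$.
\qed

Taking $f_1=f_2=1$ gives the asymptotic formula in Theorem~\ref{thm:count}. By the usual approximation, $f_1$ and $f_2$ may also be indicator functions of sets whose boundaries have measure zero.

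\section{Shadows and Limits.}\label{sec:estimates}

\subsection{Proof of Proposition~\ref{prop:upper}.}

Let $c=c_Y$ be as in Lemma~\ref{lem:compact}. For $\eta\in E_Y$ put
\[
V(\eta)=\{\beta\in\MF:\|\beta\|_Y<c,\ i(\beta,\eta)>1\}.
\]
This set is open, and it contains $\lambda\eta^\perp$ for $1<\lambda<c$, so it has positive measure. By Fatou's lemma $\nu(V(\eta))$ is lower semicontinuous in $\eta$. It is therefore bounded below on $E_Y$ by some $v>0$. Let $M$ be the number of $\gamma\in\Gamma$ for which $\gamma K_Y$ meets $K_Y$; it is finite by proper discontinuity. Note that $c$, $v$ and $M$ depend only on $Y$.

Define the \emph{shadow} of $\gamma$ to be $O_\gamma=\gamma V(\eta_\gamma)$. Then $\nu(O_\gamma)\ge v$.

\head{Each foliation lies in at most $M$ shadows.}
Given $\zeta\ne0$, let $\zeta'=(\zeta/\|\zeta\|_X)^\perp/\|\zeta\|_X$, with $\perp$ taken at $X$. Then $\zeta'$ depends only on $\zeta$ and $X$, and
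\[
i(\zeta,\zeta')=1,\qquad\|\zeta'\|_X=1/\|\zeta\|_X .
\]
Suppose $\zeta\in O_\gamma$. By (\ref{eq:minsky}) at $X$ and (\ref{eq:rel}),
\[
1<i(\zeta,\gamma\eta_\gamma)\le e^{-t_\gamma}\|\zeta\|_X .
\]
So by (\ref{eq:qc}), $\|\zeta'\|_{\gamma Y}\le e^{t_\gamma}/\|\zeta\|_X<1$. Since also $\|\zeta\|_{\gamma Y}<c$, we conclude that $(\zeta,\zeta')\in\gamma K_Y$. A given pair lies in $\gamma K_Y$ for at most $M$ elements $\gamma$, which proves the assertion.

\head{Where the shadows lie.}
Let $D\subset E_X$ be compact and nonempty, and put
\[
A_R=\Big\{\zeta\in\MF:\|\zeta\|_X\le1,\ \min_{\xi\in D}i(\zeta,\xi)\le e^{-R}\Big\}.
\]
Suppose $t_\gamma\le R$, $\xi_\gamma\in D$ and $\zeta\in O_\gamma$. Then $\|\zeta\|_X\le ce^R$ by (\ref{eq:qc}). By (\ref{eq:minsky}) at $\gamma Y$ and (\ref{eq:rel}), $i(\zeta,\xi_\gamma)\le ce^{-t_\gamma}\le c$. So $O_\gamma\subset ce^RA_R$. Comparing measures gives
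\begin{equation}\label{eq:pack}
|\{\gamma:t_\gamma\le R,\ \xi_\gamma\in D\}|\le C(Y)\,e^{hR}\,\nu(A_R),\qquad C(Y)=Mc^h/v .
\end{equation}
Since $\nu(A_R)\le\Lambda(X)$, the case $D=E_X$ is (a).

As $R\to\infty$, the sets $A_R$ decrease to the set of $\zeta$ with $\|\zeta\|_X\le1$ which have zero intersection with some element of $D$. If such a $\zeta$ is uniquely ergodic, it lies in $[0,1]\cdot D$. So $\lim\nu(A_R)\le\nu_X(D)$ by Theorem~\ref{thm:MV}, and (\ref{eq:pack}) gives (b).
\qed

\subsection{Proof of Proposition~\ref{prop:limit}.}

By symmetry it suffices to prove the first limit. Put
\[
\zeta_n=e^{-t_{\gamma_n}}\gamma_n\beta,\qquad \xi_n'=e^{t_{\gamma_n}}\gamma_n\eta_{\gamma_n}.
\]
By (\ref{eq:qc}) and (\ref{eq:rel}), $\|\zeta_n\|_X\le\|\beta\|_Y$ and $\xi_n'\in E_X$. So it is enough to identify $\zeta$ along any subsequence on which $\zeta_n\to\zeta$ and $\xi_n'\to\xi'$. By (\ref{eq:minsky}) at $\gamma_nY$,
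\[
i(\zeta_n,\xi_{\gamma_n})\le e^{-2t_{\gamma_n}}\|\beta\|_Y\to0 .
\]
Hence $i(\zeta,\xi)=0$, and so $\zeta=\lambda\xi$ for some $\lambda\ge0$. Now $i(\xi_{\gamma_n},\xi_n')=1$ and $i(\zeta_n,\xi_n')=i(\beta,\eta_{\gamma_n})$. In the limit, $i(\xi,\xi')=1$ and $\lambda=i(\zeta,\xi')=i(\beta,\eta)$.
\qed

\section{Volume Asymptotics.}\label{sec:volume}

The following proposition completes the proof of Theorem~\ref{thm:count}.

\begin{proposition}\label{prop:bounded}
The function $\Lambda$ is bounded on $\T$.
\end{proposition}

In fact $\Lambda$ is constant, by a theorem of Mirzakhani which appears in \cite[\S5]{Du}. We give a direct proof of the bound. It uses Dehn--Thurston coordinates, as in \cite{ABEM}, but needs no estimate for extremal length other than (\ref{eq:minsky}).

\head{Proof of Theorem~\ref{thm:volume} assuming Proposition~\ref{prop:bounded}.}
Unfolding gives
\[
e^{-hR}\,\mm(B_R(X))=\int_{\M}e^{-hR}N_R(X,Y)\,d\mm(Y).
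\]
Since $N_R(X,Y)=N_R(Y,X)$, Proposition~\ref{prop:upper}(a) bounds the integrand by $C(X)\Lambda(Y)$. This is a bounded function of $Y$, and $\mm(\M)<\infty$. Now apply Theorem~\ref{thm:count} and bounded convergence.
\qed

\head{Dehn twists.}
Let $\alpha_1,\dots,\alpha_{3g-3}$ be a pants decomposition, and let $T_j$ be the Dehn twist about $\alpha_j$. For $n\in\mathbb Z^{3g-3}$ write $T^n=\prod_jT_j^{n_j}$. We recall two standard facts.

First, the foliations $\xi$ with all $m_j=i(\xi,\alpha_j)$ positive form a set of full measure, with coordinates $(m_j,\theta_j)\in\R_{>0}\times\R$ for $1\le j\le 3g-3$ \cite{FLP,PH}. In these coordinates $T_j$ adds $m_j$ to $\theta_j$, and $d\nu=\kappa\prod_j dm_j\,d\theta_j$ for a constant $\kappa$ which is bounded in terms of $g$.

Second, by Ivanov's inequality \cite[Lemma 4.2]{Iv},
\begin{equation}\label{eq:ivanov}
\sum_l(|n_l|-2)\,i(\xi,\alpha_l)\,i(\alpha_l,\zeta)\le i(\xi,\zeta)+i(T^n\xi,\zeta).
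\end{equation}
This is stated there for curves, and it extends to $\xi,\zeta\in\MF$ by homogeneity and continuity.

\head{Proof of Proposition~\ref{prop:bounded}.}
Every $X$ has a pants decomposition whose hyperbolic lengths $\ell$ are bounded in terms of $g$, by Bers' theorem \cite[Chapter 5]{Bu}. By Maskit's inequality $\Ext\le\frac12\ell e^{\ell/2}$ \cite{Msk}, the numbers $s_j=\|\alpha_j\|_X$ are then also bounded in terms of $g$.

Let $B=\{\xi:\|\xi\|_X\le1\}$. On $B$ we have $m_j\le s_j$, by (\ref{eq:minsky}). Suppose that $\xi$ and $T^n\xi$ both lie in $B$. The foliation $\zeta=(\alpha_j/s_j)^\perp\in E_X$ satisfies $i(\alpha_j,\zeta)=s_j$, and $i(\alpha_l,\zeta)\le s_l$ for all $l$. So (\ref{eq:ivanov}) and (\ref{eq:minsky}) give
\[
|n_j|\,m_js_j\le\sum_l|n_l|\,m_l\,i(\alpha_l,\zeta)\le2+2\sum_ls_l^2\le C_g ,
\]
with $C_g$ depending only on $g$. Hence an orbit of the twist group with intersection coordinates $m_j>0$ meets $B$ in at most $\prod_j(1+2C_g/(m_js_j))$ points. Integrating over the fundamental domain $\{0\le\theta_j<m_j\}$, we get
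\[
\Lambda(X)=\nu(B)\le\kappa\prod_j\int_0^{s_j}\Big(m_j+\frac{2C_g}{s_j}\Big)\,dm_j
=\kappa\prod_j\Big(\frac{s_j^2}2+2C_g\Big).
\]
The right side is bounded in terms of $g$.
\qed

\end{document}
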